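\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\title{The Sylvester--Gallai theorem over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local fields over which the Sylvester--Gallai theorem
holds. They are the real numbers and the totally ramified extensions of
$\Q_3$ that contain no primitive cube root of unity. In particular,
every finite noncollinear set of points in the $3$-adic plane has an
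ordinary line, while the same statement is false over $\Q_p$ for every
other prime $p$.

More generally, we prove that a Sylvester--Gallai configuration over an
infinite valued field with residue field $\F_3$ must contain a
M\"obius--Kantor configuration. It follows that the Sylvester--Gallai
theorem holds over infinitely many number fields that admit no ordering,
among them $\Q(\sqrt{-2})$.

The proof normalizes the point set by an extremal triangle, so that
collinearity can be read off in the residue plane, and then counts pairs
there.
\end{abstract}

\section{Introduction}\label{sec:intro}

A line is \emph{ordinary} for a finite point set if it passes through
exactly two of the points. Sylvester~\cite{Sylvester} asked whether a
finite noncollinear set in the real plane always has such a line, and
Melchior~\cite{Melchior} and Gallai~\cite{Gallai} showed that it does.
The question involves only incidence, so it can be asked over any field
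$K$. We call a finite noncollinear subset of $\PP^2(K)$ with no ordinary
line a \emph{Sylvester--Gallai configuration}, and say that \emph{the
Sylvester--Gallai theorem holds over $K$} if there is no such set.

The answer depends on the field. The classical proofs use the order of
the real line and extend to ordered fields; see Borwein and
Moser~\cite{BM} for a survey, and Pambuccian~\cite{Pambuccian} for an
analysis of the axioms that three of the proofs need. The theorem fails
in positive characteristic. It also fails over $\C$, where the known
examples are the Fermat configurations and two further configurations of
Klein and Wiman. Whether there are others is an open problem;
see~\cite{Hirzebruch,Bauer}. Answering a question of Serre~\cite{Serre},
Kelly~\cite{Kelly} proved that a finite set in complex space with no
ordinary line is planar. Elkies, Pretorius, and Swanepoel~\cite{EPS}
gave an elementary proof and obtained a bound on the dimension over the
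quaternions.

We consider the remaining local fields, the finite extensions of $\Q_p$.
Most of them contain a Fermat or Klein configuration by Hensel's lemma.
The field $\Q_3$ and infinitely many of its extensions escape these
constructions, and none of them can be ordered, so neither the known
examples nor the classical proofs decide the question. We prove that the
theorem holds over all of these fields.

\subsection{Results for local fields}

A \emph{local field} is $\R$, $\C$, a finite extension of some $\Q_p$,
or a field of Laurent series over a finite field. A finite extension of
$\Q_3$ is totally ramified precisely when its residue field is $\F_3$;
this includes $\Q_3$ itself.

\begin{theorem}[Local fields]\label{thm:introlocal}
The Sylvester--Gallai theorem holds over a local field $K$ if and only
if $K=\R$, or $K$ is a totally ramified extension of $\Q_3$ containing
no primitive cube root of unity.
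\end{theorem}

Thus exactly two completions of $\Q$ satisfy the theorem, namely $\R$
and $\Q_3$. The proof also shows that a local field of characteristic
zero carries a Sylvester--Gallai configuration only if it carries a
Fermat configuration or the Klein configuration.

The affirmative part of Theorem~\ref{thm:introlocal} comes from a
structural statement, for which the valuation need not be discrete or
complete. A \emph{M\"obius--Kantor configuration} consists of eight
points and eight collinear triples. We describe it in
Subsection~\ref{subsec:MK}, where we also recall why it exists only over
fields containing a root of $X^2+X+1$.

\begin{theorem}[Residue field of order three]\label{thm:intromain}
Let $K$ be an infinite valued field with residue field $\F_3$. Let
$P\subset\PP^2(K)$ be finite, and let $v\in\PP^2(K)$ be a point such that
$P\setminus\{v\}$ is not collinear. Then $P$ has an ordinary line that
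misses $v$, or $P$ contains a M\"obius--Kantor configuration.
\end{theorem}

The freedom to choose $v$ yields the bound that Melchior~\cite{Melchior}
obtained over $\R$ from Euler's formula. A triangle shows that it is
best possible.

\begin{corollary}[Three ordinary lines]\label{cor:introthree}
Let $K$ be a valued field with residue field $\F_3$ in which $X^2+X+1$
has no root. Then every finite noncollinear subset of $\PP^2(K)$ has at
least three ordinary lines.
\end{corollary}

\subsection{Number fields and orderability}

Corollary~\ref{cor:introthree} restricts the field of definition of
every complex Sylvester--Gallai configuration, whatever its size.

\begin{corollary}[Number fields]\label{cor:intronumber}
Let $K$ be a number field with a prime ideal of norm $3$. The
Sylvester--Gallai theorem holds over $K$ if and only if
$\sqrt{-3}\notin K$. In particular, it holds over $\Q(\sqrt{-d})$ for
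every squarefree integer $d>0$ with $d\not\equiv1\pmod 3$ and $d\ne3$.
\end{corollary}

The validity of the Sylvester--Gallai theorem over a field therefore
does not imply that the field can be ordered. We know of no earlier
example of this. In $\Q(\sqrt{-2})$ the element $-1$ is a sum of two
squares. One cannot go further, since the theorem fails whenever $-1$ is
a square.

We do not determine all number fields over which the theorem holds, nor
do we classify the complex configurations. The first imaginary quadratic
field left undecided is $\Q(\sqrt{-10})$; see
Subsection~\ref{subsec:limits}.

\subsection{Proof ideas and novelty}

Reducing a point set modulo the maximal ideal usually merges points and
creates new collinearities. We choose coordinates in which a small part
of the set suffers from neither defect. Put $v$ at infinity in the
vertical direction. Among the triangles of $P$, take one of least
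vertical height, and subject to this of least horizontal width, and
rescale so that both quantities equal one. Lemma~\ref{lem:faithful}
shows that the points with integral coordinates then embed in the
residue plane with exactly the same collinear triples.

These integral points need not form a Sylvester--Gallai configuration,
because the third point on a connecting line may be far away. Minimality
of the height controls such points too: a distant point lies on every
connecting line whose reduction has its slope. This gives a condition on
each nonvertical parallel class of the residue plane
(Lemma~\ref{lem:classes}). Over $\F_3$, a count of pairs shows that the
condition forces two full parallel lines. Their lifts are in perspective
from two centers, which gives the M\"obius--Kantor configuration.

Choosing a point and a connecting line at least distance is the idea of
Kelly's proof of the real theorem, reported by Coxeter~\cite{Coxeter48}.
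Solymosi and Swanepoel~\cite{SS} adapted it to the complex and
quaternionic planes. Elkies, Pretorius, and Swanepoel~\cite{EPS}
normalize a simplex of least volume in the dual arrangement and analyze
the case of equality. Those arguments rest on archimedean inequalities,
and they are the closest predecessors of ours. For a nonarchimedean
absolute value, equality is the usual outcome. The new steps are the
two-stage minimization, which turns the tied triangles into an exact
configuration over the residue field, and the parallel-class condition.
The configurations in Section~\ref{sec:constructions} and the algebraic
obstruction in Lemma~\ref{lem:MK} are classical.

\paragraph{Conventions.}
A \emph{valued field} is a field $K$ with a nonarchimedean absolute
value $|\cdot|$. Its nonzero values may lie in any totally ordered
abelian group, written multiplicatively. We write
$\cO=\{a\in K:|a|\le1\}$ for the valuation ring, $k$ for the residue
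field, and $\bar a\in k$ for the residue of $a\in\cO$. Points of $\cO^2$
are reduced coordinatewise. A \emph{triangle} is a set of three
noncollinear points. A line of an affine plane is \emph{vertical} if it
has an equation $x=c$; every other line has a slope in the coordinate
field.

\section{Normalization and reduction}\label{sec:normalization}

Throughout this section, $K$ is a valued field with arbitrary residue
field $k$, and $P\subset K^2$ is finite and noncollinear.

\subsection{An extremal triangle}

For points $p=(x_p,y_p)$, $q=(x_q,y_q)$ and $r=(x_r,y_r)$, put
\begin{equation}\label{eq:det}
D(p,q,r)=(x_q-x_p)(y_r-y_p)-(x_r-x_p)(y_q-y_p).
\end{equation}
The points are collinear exactly when $D(p,q,r)=0$. The \emph{width} and
\emph{height} of a triangle $T=\{p,q,r\}$ are
\[
w(T)=\max\{|x_p-x_q|,\,|x_p-x_r|,\,|x_q-x_r|\},
\qquad
h(T)=\frac{|D(p,q,r)|}{w(T)}.
\]
The width is nonzero, since a triangle does not lie on a vertical line.
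We call $P$ \emph{normalized} if the following conditions hold.
\begin{enumerate}
\item[(N1)] $P$ contains $(0,0)$, $(1,0)$ and $(u,1)$ for some $u\in\cO$.
\item[(N2)] Every triangle $T\subseteq P$ has $h(T)\ge1$, and if
$h(T)=1$ then $w(T)\ge1$.
\end{enumerate}

\begin{lemma}[Normalization]\label{lem:normalize}
There is an invertible affine map, taking vertical lines to vertical
lines, under which the image of $P$ is normalized.
\end{lemma}

\begin{proof}
Choose a triangle $T=\{p,q,r\}\subseteq P$ for which the pair
$(h(T),w(T))$ is lexicographically least. Label it so that
$|x_q-x_p|=w(T)$. A map
\[
(x,y)\longmapsto(ax+b,\ cx+dy+e),\qquad ad\ne0,
\]
multiplies every width by $|a|$ and every determinant~\eqref{eq:det} by
$ad$. It therefore multiplies every height by $|d|$, and preserves the
minimality of $T$.

Take the new first coordinate to be $(x-x_p)/(x_q-x_p)$. Take the new
second coordinate to be the affine function that vanishes on the line
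$pq$ and equals $1$ at $r$. The line $pq$ is not vertical, so this map
has the displayed form. It sends $p,q,r$ to $(0,0),(1,0),(u,1)$, where
$|u|\le1$ by the labeling. This triangle has height and width $1$, so
its minimality gives (N2).
\end{proof}

\subsection{Lifting collinearities}

Let $S=P\cap\cO^2$, and let $\bar S\subseteq k^2$ be the set of
reductions of its points. We say that $(x,y)\in K^2$ is \emph{remote
with slope $m$}, where $m\in k$, if
\[
|x|>1,\qquad y/x\in\cO,\qquad \overline{y/x}=m.
\]
Points of $P$ that are neither in $S$ nor remote will play no role.

\begin{lemma}[Faithful reduction]\label{lem:faithful}
Suppose that $P$ is normalized.
\begin{enumerate}
\item[(i)] Three points of $S$ are collinear if and only if their
reductions lie on a line of $k^2$.
\item[(ii)] Reduction is injective on $S$, and $\bar S$ is not collinear.
\item[(iii)] If $p,q\in S$ are distinct and the line $\bar p\bar q$ has
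slope $m$, then the line $pq$ contains every point of $P$ that is remote
with slope $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), collinear points have collinear reductions by~\eqref{eq:det}.
Conversely, suppose that $T=\{p,q,r\}\subseteq S$ is a triangle whose
reductions, not necessarily distinct, lie on a line. Then
$|D(p,q,r)|<1$. All differences of $y$-coordinates lie in $\cO$, so
\eqref{eq:det} and the ultrametric inequality also give
\[
|D(p,q,r)|\le w(T)\le1.
\]
If $w(T)=1$, then $h(T)<1$. If $w(T)<1$, then $h(T)\le1$. Both
alternatives contradict (N2).

For (ii), suppose that distinct points $p,q\in S$ have the same
reduction. By (i), every point of $S$ lies on the line $pq$, contrary to
(N1). The three points in (N1) also have noncollinear reductions.

For (iii), let $g\in P$ be remote with slope $m$. Dividing
\eqref{eq:det} by $x_g$ gives
\[
\frac{D(p,q,g)}{x_g}
=(x_q-x_p)\Bigl(\frac{y_g}{x_g}-\frac{y_p}{x_g}\Bigr)
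-\Bigl(1-\frac{x_p}{x_g}\Bigr)(y_q-y_p).
\]
This element lies in $\cO$, and its residue is
$(\bar x_q-\bar x_p)m-(\bar y_q-\bar y_p)=0$. Hence
$|D(p,q,g)|<|x_g|$. If $\{p,q,g\}$ were a triangle, its width would be
$|x_g|$ and its height would be less than $1$, contrary to (N2).
\end{proof}

\subsection{Parallel classes in the residue plane}

We next locate the third point on a connecting line. Let $p\in S$, and
let $q$ be either a remote point with slope $m$, or another point of $S$
such that $\bar p\ne\bar q$ and $\bar p\bar q$ has slope $m$. In both
cases the line $pq$ has an equation $y=ax+b$ with $a,b\in\cO$ and
$\bar a=m$. A point $(x,y)$ of this line with $|x|\le1$ is in $\cO^2$,
and one with $|x|>1$ has $y/x=a+b/x$. Consequently,
\begin{equation}\label{eq:third}
\begin{minipage}{0.82\textwidth}
every point of $P$ on $pq$ is either remote with slope $m$, or belongs
to $S$ and reduces to the line of slope $m$ through $\bar p$.
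\end{minipage}
\end{equation}

\begin{lemma}[Parallel classes]\label{lem:classes}
Suppose that $P$ is normalized and that all its ordinary lines are
vertical. Let $m\in k$. If some line of slope $m$ contains exactly two
points of $\bar S$, then
\begin{enumerate}
\item[(i)] $P$ contains a remote point with slope $m$;
\item[(ii)] no line of slope $m$ contains exactly one point of $\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a line of slope $m$ with $L\cap\bar S=\{\bar p,\bar q\}$,
where $p,q\in S$. The line $pq$ is not vertical, so it contains a third
point $g\in P$. Since reduction is injective on $S$, no third point of
$S$ reduces to $L$. By~\eqref{eq:third}, $g$ is remote with slope $m$.
This proves (i).

Suppose that $L'$ is a line of slope $m$ with
$L'\cap\bar S=\{\bar r\}$, where $r\in S$. The line $rg$ is not
vertical, so it contains a third point $g'\in P$. Again
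\eqref{eq:third} and injectivity show that $g'$ is remote with slope
$m$. By Lemma~\ref{lem:faithful}(iii), both $g$ and $g'$ lie on $pq$.
The lines $rg$ and $pq$ therefore coincide. This gives $\bar r\in L$,
which is impossible because $L$ and $L'$ are distinct and parallel.
\end{proof}

\section{Ordinary lines for the residue field of order three}
\label{sec:main}

\subsection{Counting pairs}

The plane $\F_3^2$ has four parallel classes, each consisting of three
lines with three points each. Three of the classes are nonvertical.

\begin{lemma}\label{lem:count}
Let $A\subseteq\F_3^2$ be noncollinear. Suppose that no nonvertical
parallel class contains both a line with exactly one point of $A$ and a
line with exactly two. Then $A$ contains two distinct parallel lines.
\end{lemma}

\begin{proof}
Define the \emph{type} of a parallel class to be the triple of numbers
of points of $A$ on its lines, in nonincreasing order. A class of type
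$(a_1,a_2,a_3)$ joins $\sum_i\binom{a_i}{2}$ pairs of points of $A$, and
every pair is joined by exactly one class. Note that every triangle has
a nonvertical side.

If $|A|=3$, a nonvertical side of $A$ gives the forbidden type
$(2,1,0)$.

If $|A|=4$, each nonvertical class has type $(3,1,0)$ or $(2,2,0)$ and
joins at least two pairs. The vertical class joins at least one. This
gives at least seven pairs, but there are only six.

If $|A|=5$, each nonvertical class has type $(3,2,0)$ or $(3,1,1)$ and
joins at least three pairs. The vertical class joins at least two. This
gives at least eleven pairs, but there are only ten.

Hence the complement of $A$ has at most three points. It is not a
triangle, since a nonvertical side would give the forbidden type
$(3,2,1)$. The complement therefore lies on a line, and $A$ contains the
other two lines parallel to it.
\end{proof}

\subsection{The M\"obius--Kantor configuration}\label{subsec:MK}

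Let $\ell_1,\ell_2$ be distinct lines of $\PP^2(K)$, and for $i=1,2$ let
$B_i$ be a set of three points of $\ell_i$ other than
$\ell_1\cap\ell_2$. A \emph{center} is a point
$g\notin\ell_1\cup\ell_2$ such that projection from $g$ maps $B_1$ onto
$B_2$. Each center determines a perfect matching between $B_1$ and
$B_2$. A \emph{M\"obius--Kantor configuration} consists of $B_1$, $B_2$,
and two centers whose matchings have no pair in common. Its eight
collinear triples are $B_1$, $B_2$, and the three through each center.

The following obstruction is well known; see Coxeter~\cite{Coxeter50}
for the complex case. We include the short proof.

\begin{lemma}\label{lem:MK}
If $\PP^2(K)$ contains a M\"obius--Kantor configuration, then $X^2+X+1$
has a root in $K$.
\end{lemma}

\begin{proof}
Project $\ell_1$ to $\ell_2$ from one center, and back from the other.
The composite is a projectivity $\sigma$ of $\ell_1$ that fixes
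$\ell_1\cap\ell_2$ and permutes $B_1$. Since the matchings are disjoint,
it fixes no point of $B_1$, and so acts on $B_1$ as a $3$-cycle. In a
coordinate on $\ell_1$ with $\ell_1\cap\ell_2$ at infinity, we have
$\sigma(t)=\lambda t+\mu$ with $\lambda,\mu\in K$. For $b\in B_1$,
\[
0=\sigma^3(b)-b=(1+\lambda+\lambda^2)\bigl(\sigma(b)-b\bigr),
\]
and the last factor is nonzero.
\end{proof}

\subsection{Proof of the structural theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intromain}]
Suppose that every ordinary line of $P$ passes through $v$. Deleting $v$
does not change the ordinary lines that miss $v$, so we may assume that
$v\notin P$. Since $K$ is infinite, some line through $v$ misses $P$.
Take it as the line at infinity, with $v$ in the vertical direction.
Then $P\subset K^2$ is noncollinear and all its ordinary lines are
vertical. By Lemma~\ref{lem:normalize}, we may assume that $P$ is
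normalized.

By Lemmas~\ref{lem:faithful}(ii) and~\ref{lem:classes}(ii), the set
$\bar S$ satisfies the hypotheses of Lemma~\ref{lem:count}. It therefore
contains two parallel lines $L_1,L_2$. Let $L_3$ be the third line of
their class. For $i=1,2$, let $B_i$ consist of the three points of $S$
that reduce to $L_i$. By Lemma~\ref{lem:faithful}(i), $B_i$ lies on a
line $\ell_i$, and $\ell_i\cap S=B_i$. In particular, the two lines are
distinct and their common point is not in $B_1\cup B_2$. It remains to
find two centers in $P$ with disjoint matchings.

Suppose first that $L_3$ contains at least two points of $\bar S$. Let
$g\in S$ reduce to $L_3$, so that $g\notin\ell_1\cup\ell_2$. The three
lines through $\bar g$ other than $L_3$ match the points of $L_1$ with
those of $L_2$. These collinearities lift by
Lemma~\ref{lem:faithful}(i), so $g$ is a center. A line meeting both
$L_1$ and $L_2$ meets $L_3$ only once, so two different choices of $g$
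give disjoint matchings.

Suppose next that $L_3$ contains at most one point of $\bar S$. There
are at least two slopes $m\in\F_3$ for which the lines of slope $m$ are
not parallel to $L_1$. For such an $m$, each of the three lines of slope
$m$ joins a point of $L_1$ to a point of $L_2$, and at least two of them
contain no other point of $\bar S$. Lemma~\ref{lem:classes}(i) supplies
a remote point $g_m\in P$ with slope $m$. By
Lemma~\ref{lem:faithful}(iii), it lies on all three of the corresponding
lines from $B_1$ to $B_2$. Each of those lines meets $\ell_1\cup\ell_2$
only in points of $S$, so $g_m\notin\ell_1\cup\ell_2$. Thus $g_m$ is a
center. Its matching consists of the pairs whose reductions span a line
of slope $m$, so two different slopes give disjoint matchings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:introthree}]
A field with residue field $\F_3$ has characteristic $0$ or $3$. In
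characteristic $3$, the element $1$ is a root of $X^2+X+1$. Hence $K$
has characteristic zero, and in particular is infinite.

Suppose that a finite noncollinear set $P$ has at most two ordinary
lines, and choose a point $v$ lying on all of them. By
Theorem~\ref{thm:intromain} and Lemma~\ref{lem:MK}, the set
$P\setminus\{v\}$ lies on a line. Since $P$ is noncollinear, $v$ belongs
to $P$ and is off that line. The $|P|-1$ lines joining $v$ to the other
points are then ordinary, so $|P|=3$. But a triangle has three ordinary
lines, a contradiction.
\end{proof}

\section{Classical configurations and sharpness}\label{sec:constructions}

We now give the examples needed for the other direction of
Theorem~\ref{thm:introlocal}. They are dual to the Fermat and Klein
reflection arrangements; see Hirzebruch~\cite{Hirzebruch}. Since their
fields of definition matter here, we verify them in coordinates.

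\begin{proposition}[Fermat configurations]\label{prop:fermat}
If $K^\times$ has a finite subgroup $U$ of order at least three, then
the Sylvester--Gallai theorem fails over $K$.
\end{proposition}

\begin{proof}
Take the points
\[
(1:-a:0),\qquad(0:1:-b),\qquad(-c:0:1)\qquad(a,b,c\in U).
\]
The three families lie on the three coordinate lines, and each has at
least three points. The determinant of the displayed representatives is
$1-abc$. Two points from different families are therefore collinear with
a point of the remaining family.
\end{proof}

For $|U|=3$ this is the nine-point Hesse configuration. Deleting any one
point leaves a M\"obius--Kantor configuration. The field
$\Q_3(\sqrt{-3})$ has residue field $\F_3$, so the second alternative in
Theorem~\ref{thm:intromain} cannot be omitted.

\begin{proposition}[The Klein configuration]\label{prop:klein}
If $K$ has characteristic zero and contains a root $\alpha$ of
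$X^2+X+2$, then the Sylvester--Gallai theorem fails over $K$.
\end{proposition}

\begin{proof}
Let $P$ consist of the images of
\[
(1:0:0),\qquad(0:1:1),\qquad(\alpha:1:1)
\]
under permutations and sign changes of the coordinates. The three orbits
have $3$, $6$ and $12$ points. Using $\alpha(\alpha+1)=-2$, one checks
that the following lines through $(\alpha:1:1)$ contain the other twenty
points as indicated.
\[
\begin{array}{ll}
\toprule
\text{Line}&\text{Other points of }P\\
\midrule
y=z&(1:0:0),\ (0:1:1),\ (-\alpha:1:1)\\
x=\alpha z&(0:1:0),\ (\alpha:-1:1)\\
x=\alpha y&(0:0:1),\ (\alpha:1:-1)\\
2x=\alpha(y+z)&(0:1:-1),\ (-1:\alpha:1),\ (-1:1:\alpha)\\
x+y=(\alpha+1)z&(1:-1:0),\ (1:\alpha:1),\ (-1:-1:\alpha)\\
x+z=(\alpha+1)y&(1:0:-1),\ (1:1:\alpha),\ (-1:\alpha:-1)\\
x-y=(\alpha-1)z&(1:1:0),\ (1:\alpha:-1)\\
x-z=(\alpha-1)y&(1:0:1),\ (1:-1:\alpha)\\
\bottomrule
\end{array}
\]
By symmetry, no point of the third orbit lies on an ordinary line.

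Now take two points from the first two orbits. If they lie on a common
coordinate line, that line contains four points of $P$. Otherwise, up to
symmetry, they are either $(1:0:0)$ and $(0:1:1)$, which appear in the
first row of the table, or $(1:-1:0)$ and $(0:1:-1)$, which are
collinear with $(1:0:-1)$.
\end{proof}

\section{Local fields and number fields}\label{sec:fields}

\subsection{Proofs of the classifications}

\begin{proof}[Proof of Theorem~\ref{thm:introlocal}]
The theorem holds over $\R$ by~\cite{Melchior,Gallai}. It fails over
$\C$ by Proposition~\ref{prop:fermat}. In characteristic $p>0$, the
subplane $\PP^2(\F_p)$ is a Sylvester--Gallai configuration.

Let $K$ be a finite extension of $\Q_p$ whose residue field has $q$
elements. If $q\ge4$, Hensel's lemma lifts the $q-1$ simple roots of
$X^{q-1}-1$ to $K$, and Proposition~\ref{prop:fermat} applies. If $q=2$,
then $X^2+X+2$ reduces to $X(X+1)$, so Hensel's lemma gives a root in
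$K$, and Proposition~\ref{prop:klein} applies.

The remaining case is $q=3$, which means that $K$ is a totally ramified
extension of $\Q_3$. If $K$ contains a primitive cube root of unity, the
theorem fails by Proposition~\ref{prop:fermat}. Otherwise it holds by
Corollary~\ref{cor:introthree}.
\end{proof}

The affirmative case occurs in every degree over $\Q_3$. Indeed,
$K=\Q_3(3^{1/e})$ is totally ramified of degree $e$, and we claim that
$\sqrt{-3}\notin K$. If $e$ is odd, the normalized valuation of $-3$ is
odd. If $e$ is even, then $\sqrt3\in K$, while $\sqrt{-1}\notin K$
because $-1$ is not a square in $\F_3$.

\begin{proof}[Proof of Corollary~\ref{cor:intronumber}]
A prime ideal of norm $3$ defines a valuation on $K$ with residue field
$\F_3$, and $X^2+X+1$ has a root in $K$ exactly when $\sqrt{-3}\in K$.
The first assertion now follows from Corollary~\ref{cor:introthree} and
Proposition~\ref{prop:fermat}.

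In $\Q(\sqrt{-d})$, the prime $3$ ramifies if $d\equiv0\pmod3$ and
splits if $d\equiv2\pmod3$. In either case there is a prime ideal of
norm $3$. For squarefree $d>0$, this field contains $\sqrt{-3}$ only
when $d=3$.
\end{proof}

\subsection{Limits of the argument}\label{subsec:limits}

The examples of Section~\ref{sec:constructions} show that the theorem
fails over $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-7})$. It is
natural to ask whether these are the only such quadratic fields. Real
quadratic fields are ordered, so Corollary~\ref{cor:intronumber} reduces
the question to $\Q(\sqrt{-d})$ with $d\equiv1\pmod3$ and $d\ge10$.

Section~\ref{sec:normalization} applies at every prime, but the
conclusion depends on the residue field. Over $\F_2$ it produces four
integral points and two remote points, which form a complete
quadrilateral. That configuration exists over every field and gives no
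obstruction. For a larger residue field, one would need to determine
which sets allowed by Lemma~\ref{lem:classes} lift to the given field
together with their remote points. We leave this open.

\end{document}
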